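\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{An elementary approach to Liouville theorems for the\\ harmonic
  map heat flow under super Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We first prove a Keller--Osserman bound for scalar subsolutions on
  complete manifolds evolving by backward super Ricci flow. We then
  deduce from it, in a few lines each, the Liouville theorems of Guo,
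  Philipowski and Thalmaier for space-time harmonic maps of
  sub-square-root growth, of bounded dilatation and of small image. No
  stochastic analysis is used, and the last two theorems are obtained
  without the local curvature bound originally assumed. Reversing time
  gives the corresponding results for ancient solutions of the
  harmonic map heat flow.
\end{abstract}

\section{Introduction}
Harmonic maps $u\colon M\to N$ are the solutions of
$\trace\nabla du=0$, see \cite{ES}. If $M$ is complete with
non-negative Ricci curvature, such a map is constant when it grows
sublinearly in a Cartan--Hadamard manifold \cite{Cheng}, or when its
image lies in a regular ball \cite{Choi}. Probabilistic proofs of
these Liouville theorems can be found in \cite{TW}.

When the metric of $M$ depends on time, the corresponding objects are
\emph{space-time harmonic maps}. Guo, Philipowski and
Thalmaier~\cite{GPT} proved Liouville theorems for them under backward
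super Ricci flow. They represent $du$ as an expectation involving
damped parallel transports on $M$ and $N$. This formula is then
localized by a random time change and estimated with It\^o's formula
across the cut locus and the Burkholder--Davis--Gundy inequality.

Related results have been obtained by the maximum principle, for a
fixed metric in \cite{Wang, CQ} and for evolving metrics by Kunikawa
and Sakurai~\cite{KS}. The latter authors measure growth by the
reduced distance and impose three further differential inequalities on
the flow, so their theorems do not contain those of~\cite{GPT}. These
analytic proofs follow Cheng and Choi in studying a quotient such as
$|du|^2/(A^2-w)^2$, where $w=\dist_N(u,o)^2$ for a point $o\in N$. The
differential inequality for this quotient has a first-order term,
which has to be absorbed together with the cut-off errors by repeated
use of Young's inequality.

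Our observation is that, for a Cartan--Hadamard target, one can use
the \emph{sum}
\[
H=|du|+\eps\,(w-A^2),\qquad \eps>0,
\]
instead. Where $w\le A^2$ and $H>0$, it satisfies
$(\partial_t+\frac12\Delta)H\ge\eps H^2$, with no first-order term and
with no computation beyond adding two standard inequalities.
Comparison with one explicit barrier then bounds $H$. The same barrier
argument gives the other Liouville theorems of \cite{GPT}. From the
literature we use only the Bochner formula, the variation formulae for
the energy of curves and the Hessian comparison theorem. The
representation formulae of \cite{GPT} are neither needed nor reproved.

\section{Differential inequalities}
Let $M$ be a connected $m$-dimensional manifold with a smooth family
$(g(t))_{t\geq0}$ of complete metrics, and let $(N,h)$ be a Riemannian
manifold. Completeness is tacit in \cite{GPT}; without it the
inclusion of a Euclidean ball into $\R^m$ would be a counterexample.
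Throughout we assume that
\begin{equation}\label{srf}
  \frac{\partial g}{\partial t}\leq\Ric_{g(t)}
\end{equation}
(backward super Ricci flow), and that $u\colon\R_+\times M\to N$ is
smooth and space-time harmonic:
\begin{equation}\label{sth}
  \frac{\partial u}{\partial t}+\frac12\Delta^{g(t),h}u=0,
  \qquad \Delta^{g(t),h}u:=\trace\nabla du.
\end{equation}
If $du\equiv0$, then \eqref{sth} gives $\partial_tu=0$, so that $u$ is
constant.

\begin{remark}\label{reversal}
  Replacing $t$ by $-t$ turns \eqref{srf} and \eqref{sth} into
  $\partial_tg\geq-\Ric$ and $\partial_tu=\frac12\Delta^{g(t),h}u$ on
  $(-\infty,0]\times M$. We then call $u$ an \emph{ancient solution
    along a complete super Ricci flow}. Every result below can be read
  in either direction of time.
\end{remark}

\begin{notation}
  On functions we write $L:=\partial_t+\frac12\Delta_{g(t)}$. At a
  given point, $\lambda_1\geq\dots\geq\lambda_m\geq0$ are the
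  eigenvalues of $du^*du$, and $(e_i)$ is a corresponding
  $g(t)$-orthonormal eigenbasis. Thus the vectors $u_i:=du(e_i)$ are
  orthogonal, $|u_i|^2=\lambda_i$ and $|du|^2=\sum_i\lambda_i$. The
  function $|du|$ is continuous, and it is smooth where it is
  positive.
\end{notation}

\begin{lemma}[cf.\ \cite{ES}]\label{bochner}
  Suppose that $\Ric-\partial_tg\geq\alpha g$ and that the sectional
  curvatures of $N$ are at most $\kappa\in\R$ on the image of $u$.
  Then, wherever $du\neq0$,
  \begin{equation}\label{kato}
    2\,|du|\,L|du|\geq\alpha\,|du|^2-\kappa\sum_{i\neq j}\lambda_i\lambda_j .
  \end{equation}
  By \eqref{srf} we may always take $\alpha=0$.
\end{lemma}

\begin{proof}
  The Bochner formula of \cite{ES} and differentiation in $t$ give
  \begin{align*}
    \tfrac12\Delta|du|^2&=|\nabla du|^2+\langle\nabla\Delta^{g(t),h}u,du\rangle
    +\sum_i\lambda_i\Ric(e_i,e_i)-\sum_{i\neq j}\langle R^N(u_i,u_j)u_j,u_i\rangle,\\
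    \partial_t|du|^2&=2\langle\nabla\partial_tu,du\rangle-\sum_i\lambda_i\,\partial_tg(e_i,e_i).
  \end{align*}
  Adding these and using \eqref{sth}, we get
  $L|du|^2\geq|\nabla du|^2+\alpha|du|^2-\kappa\sum_{i\neq j}\lambda_i\lambda_j$.
  On the other hand,
  $L|du|^2=2|du|\,L|du|+\bigl|\nabla|du|\bigr|^2$, and
  $\bigl|\nabla|du|\bigr|\leq|\nabla du|$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{target}
  Let $o\in N$.
  \begin{enumerate}
  \item[(a)] If $N$ is complete, simply connected and non-positively
    curved, then $w:=\dist_N(u,o)^2$ is smooth and $Lw\geq|du|^2$.
  \item[(b)] Suppose that $u$ maps into a relatively compact ball
    $B(o,r)$ which is disjoint from the cut locus of $o$ and has
    sectional curvatures at most $k$, where $k>0$ and
    $r\sqrt k<\pi/2$. Then $F:=\cos(\sqrt k\,\dist_N(u,o))$ is smooth
    and $LF\leq-\frac k2F\,|du|^2$.
  \end{enumerate}
\end{lemma}

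\begin{proof}
  By the chain rule and \eqref{sth},
  $L(f\circ u)=\frac12\sum_i\nabla df(u_i,u_i)$ for smooth functions
  $f$ on $N$. The Hessian comparison theorem \cite{GW} gives
  $\nabla df\geq2h$ for $f=\dist_N(\cdot,o)^2$ in case~(a), and
  $\nabla df\leq-kfh$ for $f=\cos(\sqrt k\,\dist_N(\cdot,o))$ in
  case~(b). In both cases $f$ is smooth.
\end{proof}

\section{A priori estimates}
The map $u$ plays no part in the estimates of this section. Fix
$x\in M$ and $r_0>0$, and put $\rho(t,y):=d_{g(t)}(x,y)$.

\subsection{Estimation of the distance}
The function $\rho$ is continuous, and the sets
$\{t\leq T,\ \rho\leq R\}$ are compact. Indeed, the closed
$g(t_0)$-ball of radius $3R$ about $x$ is compact, so on it
$g(t)\to g(t_0)$ uniformly as $t\to t_0$. For $t$ near $t_0$, curves
from $x$ of $g(t)$-length at most $2R$ therefore stay in this ball,
and $\min(\rho(t,\cdot),R)\to\min(\rho(t_0,\cdot),R)$ uniformly.

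In particular, for each $T>0$ there is a least constant
$K_T\in[0,\infty)$ such that $\Ric\leq K_T\,g$ on
$\{t\leq T,\ \rho\leq r_0\}$. We set
\[
\Lambda_T:=\frac m{r_0}+K_T\,r_0 .
\]
The next lemma is a version of Perelman's distance estimate
\cite[Lemma~8.3(a)]{Perelman}, see \cite[Proposition~2]{KP} for super
Ricci flows. We state it for a support function, in the manner of
Calabi~\cite{Calabi}, so that the cut locus needs no separate
treatment.

\begin{lemma}\label{distance}
  Let $t_0\leq T$ and $y_0\in M$. Near $(t_0,y_0)$ there is a smooth
  function $E\geq\rho^2$ such that, at $(t_0,y_0)$,
  \[
  E=\rho^2,\qquad|\nabla E|=2\rho,\qquad LE\leq m+\Lambda_T\,\rho .
  \]
\end{lemma}

\begin{proof}
  Geodesics, parallel transport and curvature refer to $g(t_0)$. Let
  $\gamma\colon[0,1]\to M$ be a minimizing geodesic from $x$ to $y_0$,
  of speed $\ell=\rho(t_0,y_0)$. Put $a:=r_0/(r_0+\ell)$ and
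  $\chi(s):=\min(s/a,1)$. For small $\xi\in T_{y_0}M$, extended to a
  parallel field $\xi(s)$ along $\gamma$, the curve
  $\gamma_\xi(s):=\exp_{\gamma(s)}(\chi(s)\xi(s))$ joins $x$ to
  $\exp_{y_0}\xi$. Define
  \[
  E(t,\exp_{y_0}\xi):=\int_0^1|\dot\gamma_\xi(s)|^2_{g(t)}\,ds .
  \]
  Then $E$ is smooth and $E\geq\rho^2$, with equality at $(t_0,y_0)$.
  At this point the first variation formula gives
  $\nabla E=2\dot\gamma(1)$. The second variation formula has no
  boundary terms, because the curves $\eps\mapsto\gamma_{\eps\xi}(s)$
  are geodesics. Summing it over an orthonormal basis, and using
  \eqref{srf} for the time derivative, we obtain
  \[
  \tfrac12\Delta E=\int_0^1\bigl(m\dot\chi^2-\chi^2\Ric(\dot\gamma,\dot\gamma)\bigr)\,ds,
  \qquad
  \partial_tE\leq\int_0^1\Ric(\dot\gamma,\dot\gamma)\,ds .
  \]
  Since $a\ell\leq r_0$, the arc $\gamma([0,a])$ lies within distance
  $r_0$ of $x$. Hence
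  \[
  LE\leq\frac ma+\int_0^a(1-\chi^2)\Ric(\dot\gamma,\dot\gamma)\,ds
  \leq\frac ma+K_T\,a\ell^2\leq m+\Lambda_T\,\ell .\qedhere
  \]
\end{proof}

\subsection{Estimation of subsolutions}
For $R,T,p>0$ let
\[
\eta:=1-\frac tT-\frac{\rho^2}{R^2},\qquad
\delta:=p\left(\frac1T+\frac{\Lambda_T}R+\frac{m+2p+2}{R^2}\right).
\]
The set $D:=\{\eta>0\}\subset\R_+\times M$ is relatively compact. The
following bound is of the type found by Keller~\cite{Keller} and
Osserman~\cite{Osserman}.

\begin{theorem}[cf.\ {\cite[Proposition~2.1]{Chen}} for the scalar curvature under Ricci flow]\label{KO}
  Let $c>0$ and let $H\colon\bar D\to\R$ be continuous. Suppose that,
  on $D\cap\{H>0\}$, the function $H$ is smooth and
  \begin{equation}\label{sub}
    LH\geq c\,H^{1+2/p}.
  \end{equation}
  Then $H\leq(\delta/c)^{p/2}\,\eta^{-p}$ on $D$.
\end{theorem}

\begin{proof}
  We may assume that $S:=\max_{\bar D}H\eta^p$ is positive. It is then
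  attained at a point $(t_0,y_0)\in D$ where $H>0$. Take $E$ from
  Lemma~\ref{distance} and put $\tilde\eta:=1-t/T-E/R^2\leq\eta$. Near
  $(t_0,y_0)$ we have $H\leq S\tilde\eta^{-p}$, with equality at
  $(t_0,y_0)$. Thus $L(H-S\tilde\eta^{-p})\leq0$ there. This includes
  the case $t_0=0$, where the one-sided time derivative is
  non-positive. Since $\rho\leq R$ and $\eta\leq1$, at the same point
  \[
  L\tilde\eta^{-p}
  =\frac p{\eta^{p+1}}\left(\frac1T+\frac{LE}{R^2}\right)
  +\frac{p(p+1)}{2\eta^{p+2}}\,\frac{|\nabla E|^2}{R^4}
  \leq\frac\delta{\eta^{p+2}} .
  \]
  Hence $cH^{1+2/p}\leq S\delta\eta^{-p-2}=\delta H\eta^{-2}$, which
  says that $cS^{2/p}\leq\delta$.
\end{proof}

\begin{corollary}\label{scalar}
  Let $H\colon\R_+\times M\to\R$ be continuous. If $H$ is smooth on
  $\{H>0\}$ and satisfies \eqref{sub} there for some $c,p>0$, then
  $H\leq0$.
\end{corollary}

\begin{proof}
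  In Theorem~\ref{KO} let first $R\to\infty$ and then $T\to\infty$.
  Then $\delta\to0$, and $\eta\to1$ at each fixed point.
\end{proof}

This order of limits, which makes a uniform curvature bound
unnecessary, is taken from \cite[Corollaries~2.3 and~2.5]{Chen}; see
also \cite[Proposition~A.1]{Yokota}.

\begin{remark}
  Corollary~\ref{scalar} already gives \cite[Theorem~2.5]{GPT}: if
  $\Ric-\partial_tg\geq\alpha g$ with $\alpha>0$, if $N$ is
  non-positively curved, and if $|du|\leq A$ for some $A>0$, then $u$
  is constant. Indeed, \eqref{kato} yields
  $L|du|\geq\frac\alpha{2A}|du|^2$ wherever $du\neq0$.
\end{remark}

\section{Liouville theorems}
It remains to choose $H$ in each of the three cases of
\cite[Section~4]{GPT}. The hypotheses of Section~2 stay in force.

\subsection{Maps of sub-square-root growth}
We say that $u$ has \emph{sub-square-root growth at $x$} if
\begin{equation}\label{growth}
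  A(R):=\sup_{\{\rho\leq R\}}\dist_N\bigl(u,u(0,x)\bigr)=o(\sqrt R)
  \quad\text{as $R\to\infty$.}
\end{equation}
In \cite{GPT} the condition is written as
$\dist_N(u,u(0,x))\leq\varphi(\rho)$ with $\varphi(r)=o(\sqrt r)$. This
is the same as \eqref{growth}, a growth function $\varphi$ being
understood to be locally bounded. (That is also how it is used in
\cite{GPT}, to pass from bounded stopping times to the exit time of a
ball.)

\begin{theorem}[cf.\ {\cite[Theorem~4.1]{GPT}}]\label{main}
  Let $N$ be complete and simply connected, with non-positive
  sectional curvatures. Suppose that, for some $x\in M$ and $r_0>0$,
  the Ricci curvature is bounded above on
  $\{(t,y):t\geq0,\ d_{g(t)}(x,y)\leq r_0\}$. Then every space-time
  harmonic map $u\colon\R_+\times M\to N$ of sub-square-root growth at
  $x$ is constant.
\end{theorem}

\begin{proof}
  Take $p=2$ and $T=R$ large. Since $\Lambda_T$ is bounded in $T$, we
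  have $\delta=O(1/R)$. Let $w:=\dist_N(u,u(0,x))^2$ and, for
  $\eps>0$,
  \[
  H:=|du|+\eps\bigl(w-A(R)^2\bigr).
  \]
  On $D$ we have $H\leq|du|$. So on $D\cap\{H>0\}$ the function $H$ is
  smooth, and Lemmas~\ref{bochner} and~\ref{target}(a) give
  \[
  LH=L|du|+\eps Lw\geq\eps|du|^2\geq\eps H^2 .
  \]
  By Theorem~\ref{KO}, $|du|\leq\eps A(R)^2+\delta/(\eps\eta^2)$ on
  $D$. Taking the infimum over $\eps$, we find
  \[
  |du|\leq\frac{2A(R)\sqrt\delta}{\eta}\quad\text{on $D$.}
  \]
  As $R\to\infty$, we have $A(R)\sqrt\delta\to0$, and $\eta\to1$ at
  each fixed point. Thus $du\equiv0$.
\end{proof}

By Remark~\ref{reversal} we obtain:

\begin{corollary}
  Let $N$ be as in Theorem~\ref{main}, and consider a complete super
  Ricci flow whose Ricci curvature is bounded above on
  $\{t\leq0,\ \rho\leq r_0\}$. Then every ancient solution of
  sub-square-root growth at $x$ is constant.
\end{corollary}

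\begin{remark}
  In \cite{GPT} the Ricci bound is two-sided, and both it and the
  growth condition are imposed at every $x\in M$. The idea of adding a
  multiple of the squared solution to a gradient term goes back to
  Bernstein, see \cite[Chapter~15]{GT}. What matters here is to add it
  to $|du|$ rather than to $|du|^2$. This makes the resulting
  inequality superlinear, so that Theorem~\ref{KO} applies.
\end{remark}

\subsection{Maps of bounded dilatation}
The map $u$ has \emph{bounded dilatation} if
$\lambda_1\leq C\sum_{i\geq2}\lambda_i$ everywhere, for some constant
$C\geq0$.

\begin{theorem}[cf.\ {\cite[Theorem~4.4]{GPT}}, and \cite{Shen} for a fixed metric]\label{dilatation}
  Let the sectional curvatures of $N$ be at most $-b<0$. Then every
  space-time harmonic map $u\colon\R_+\times M\to N$ of bounded
  dilatation is constant.
\end{theorem}

\begin{proof}
  For each $i$ we have
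  $\sum_{j\neq i}\lambda_j\geq\sum_{j\geq2}\lambda_j\geq|du|^2/(1+C)$.
  So \eqref{kato} gives
  \[
  L|du|\geq\frac b{2(1+C)}\,|du|^3
  \]
  wherever $du\neq0$. Apply Corollary~\ref{scalar} with $H=|du|$ and
  $p=1$.
\end{proof}

\begin{corollary}
  For $N$ as in Theorem~\ref{dilatation}, every ancient solution of
  bounded dilatation along a complete super Ricci flow is constant.
\end{corollary}

\subsection{Maps of small image}
A geodesic ball $B(o,r)\subset N$ is \emph{regular} if it is disjoint
from the cut locus of $o$ and its sectional curvatures are at most
some $\kappa>0$ with $r\sqrt\kappa<\pi/2$.

\begin{theorem}[cf.\ {\cite[Theorem~4.9]{GPT}}, and \cite{Choi} for a fixed metric]\label{small}
  Every space-time harmonic map $u\colon\R_+\times M\to N$ with image
  in a relatively compact regular ball $B(o,r)$ is constant.
\end{theorem}

\begin{proof}
  Choose $k>\kappa$ with $r\sqrt k<\pi/2$, and then $p>1$ so large
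  that $\beta:=(p-1)k-p\kappa>0$. The function $F$ of
  Lemma~\ref{target}(b) satisfies $0<\cos(r\sqrt k)\leq F\leq1$. Put
  $H:=|du|^pF^{1-p}$. Wherever $H>0$, the chain rule gives
  \[
  \frac{LH}H=p\,\frac{L|du|}{|du|}-(p-1)\frac{LF}F
  +\frac{p(p-1)}2\left|\frac{\nabla|du|}{|du|}-\frac{\nabla F}F\right|^2 .
  \]
  We have $L|du|\geq-\frac\kappa2|du|^3$ by \eqref{kato}, and
  $LF\leq-\frac k2F|du|^2$ by Lemma~\ref{target}(b). Therefore
  \[
  \frac{LH}H\geq\frac\beta2\,|du|^2=\frac\beta2\,F^{2-2/p}H^{2/p}
  \geq\frac\beta2\cos^2(r\sqrt k)\,H^{2/p},
  \]
  and Corollary~\ref{scalar} shows that $H\equiv0$.
\end{proof}

\begin{corollary}
  Along a complete super Ricci flow, every ancient solution with image
  in a relatively compact regular ball is constant.
\end{corollary}

\begin{remark}
  Products of powers like the last function $H$ are familiar from
  Ecker and Huisken~\cite{EH}, whose technique was carried over to
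  harmonic maps in \cite{KS}. Theorems~4.4 and~4.9 of \cite{GPT}
  assume a bound for $|\Ric|$ near each point of $M$, uniformly in
  time. Theorems~\ref{dilatation} and~\ref{small} show that this
  assumption can be dropped.
\end{remark}

\end{document}
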